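\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\Abar}{\overline{A}{}^{\ast}}
\newcommand{\im}{\operatorname{im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Twisted invariant frames on solvmanifolds]
{Twisted invariant frames and K\"ahler structures on solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
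We give a short proof of Kasuya's characterization of K\"ahler solvmanifolds in terms of flat line bundles.
One explicit frame and integration by parts replace the computation of the twisted cohomology, the algebraic hulls and the structure theory of lattices.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold with universal covering $\widetilde M$, and write $A^{\ast}(M)$ for its complex-valued forms.
A closed $1$-form $\phi$ defines a flat line bundle $E_{\phi}$, with the de Rham complex $(A^{\ast}(M),d+\phi)$, the cohomology $H^{\ast}(M,d+\phi)$ and the character $\chi_{\phi}(\gamma)=\exp\int_{\gamma}\phi$ of $\pi_{1}(M)$.
These characters form a group $\mathcal C(M)$. For $\chi\in\mathcal C(M)$ put
\[
A^{\ast}_{\chi}=\{\sigma\in A^{\ast}(\widetilde M)\mid \gamma^{\ast}\sigma=\chi(\gamma)\sigma\ \text{ for all }\gamma\in\pi_{1}(M)\}.
\]
If $dF=\phi$ on $\widetilde M$, then multiplication by $e^{F}$ is an isomorphism
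\begin{equation}\label{gauge}
(A^{\ast}(M),d+\phi)\cong (A^{\ast}_{\chi_{\phi}},d).
\end{equation}
So the sum of all the twisted de Rham complexes is the differential graded algebra (DGA)
\[
\Abar(M)=\bigoplus_{\chi\in\mathcal C(M)}A^{\ast}_{\chi}\subset A^{\ast}(\widetilde M),
\]
in which $A^{\ast}_{1}=A^{\ast}(M)$. The following notions are those of \cite{K1}.

\begin{definition}
We say that $M$ has the \emph{$\mu_{\R^{\ast}}$-symmetry} if, for every closed $1$-form $\phi$ and every $p$, the dimension of $H^{p}(M,d+t\Re\phi+\sqrt{-1}\Im\phi)$ does not depend on $t\in\R^{\ast}$.
\end{definition}

\begin{definition}
We call $M$ \emph{hyper-formal} if a chain of quasi-isomorphisms of commutative DGAs joins $\Abar(M)$ to a DGA with zero differential.
\end{definition}

\begin{definition}
We call a $2n$-dimensional symplectic manifold $(M,\omega)$ \emph{hyper-hard-Lefschetz} if multiplication by $[\omega]^{n-p}$ maps $H^{p}(M,d+\phi)$ bijectively onto $H^{2n-p}(M,d+\phi)$ for every closed $1$-form $\phi$ and every $p\le n$.
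\end{definition}

Let $J$ be a complex structure on $M$.
The \emph{strong-Hodge-decomposition} holds if the Bott--Chern cohomology $(\ker\partial\cap\ker\bar\partial)/\im\partial\bar\partial$ maps isomorphically onto both the Dolbeault and the de Rham cohomology.
In this case the space $\Omega$ of holomorphic $1$-forms consists of closed forms, and $H^{1}(M,\C)=\Omega\oplus\overline{\Omega}$.
Thus each class in $H^{1}(M,\C)$ has a unique representative $\phi=\vartheta-\bar\vartheta+\theta+\bar\theta$ with $\theta,\vartheta\in\Omega$, and $d+\phi$ is the sum of the anticommuting differentials
\[
D'=\partial+\vartheta+\bar\theta,\qquad D''=\bar\partial-\bar\vartheta+\theta .
\]

\begin{definition}
Suppose that the strong-Hodge-decomposition holds on $(M,J)$.
The \emph{hyper-strong-Hodge-decomposition} holds if, for all $\theta,\vartheta\in\Omega$, the identity induces isomorphisms from
\[
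H_{BC}=(\ker D'\cap\ker D'')/\im D'D''
\]
to the cohomologies of $D'$, of $D''$ and of $D'+D''$.
\end{definition}

On a K\"ahler manifold, $D'$ and $D''$ obey the same K\"ahler identities as $\partial$ and $\bar\partial$, and the classical arguments give the next theorem.
The Hodge decomposition in rank one is also proved in detail in \cite{AK}.

\begin{theorem}[{Simpson \cite[Section 2]{Si}}]\label{simpson}
A compact K\"ahler manifold has the strong- and the hyper-strong-Hodge-decomposition, and it is hyper-hard-Lefschetz.
\end{theorem}

By a solvmanifold we mean the quotient of a simply connected solvable Lie group by a lattice.
Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[{Kasuya \cite[Theorem 1.7]{K1}}]\label{main}
For a solvmanifold $M$ of dimension $2n$, each of the following conditions implies all the others.
\begin{enumerate}
\item The strong- and the hyper-strong-Hodge-decomposition hold for some complex structure on $M$.
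\item $M$ is hyper-formal, has the $\mu_{\R^{\ast}}$-symmetry and has even first Betti number.
\item $M$ has the $\mu_{\R^{\ast}}$-symmetry and is hyper-hard-Lefschetz for some symplectic form.
\item $M$ is the quotient of a group $\R^{2k}\ltimes_{\varphi}\R^{2l}$ by a lattice, where $\varphi$ is semi-simple and every eigenvalue of every $\varphi(x)$ has absolute value $1$.
\item $M$ carries a K\"ahler structure.
\end{enumerate}
\end{theorem}

The main point is to deduce (4) from (2) or (3).
Multiplying left-invariant vector fields on the solvable group by characters, we obtain a frame which spans a nilpotent Lie algebra $\fu$, and (4) holds as soon as the characters are unitary and $\fu$ is abelian.
We prove these two facts directly, starting from the fact that a volume form is not exact.

\begin{remark}
The proof in \cite{K1} computes the whole cohomology of $\Abar(M)$, building on \cite{K2} and later work, and determines the cohomology jump loci.
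It identifies the minimal model by means of algebraic hulls, applies the theorems of Hasegawa \cite{H1} and Benson--Gordon \cite{BG} to it, and finally embeds the lattice in a new group.
None of these steps is needed here; accordingly, we do not recover the description of the jump loci.
As in \cite{K1}, Theorem \ref{simpson} gives (5)$\Rightarrow$(1) and (5)$\Rightarrow$(3).
For the other implications we quote only Lie's theorem, the weight decomposition for a Cartan subalgebra, the existence of harmonic representatives and Sullivan's lifting lemma.
\end{remark}

\begin{remark}
K\"ahler solvmanifolds were classified by Hasegawa \cite{H2}; see also \cite{BC}.
That proof uses the theorem of Arapura and Nori \cite{AN} that polycyclic K\"ahler groups are virtually nilpotent, then Mostow's rigidity theorem to pass to a nilmanifold, and then \cite{BG,H1}.
In the proof below, the lattice enters only through the compactness of $M$.
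\end{remark}

\begin{remark}
Several ingredients are borrowed.
The Lie algebra $\fu$ is the complexified nilshadow (see \cite{Au}), and its dual forms are the generators of Kasuya's model \cite{K1,K2}.
Proposition \ref{hodge} combines the scaling of Higgs fields \cite{Si} with the formality argument of \cite{DGMS}, as \cite{K1} does, but without spectral sequences.
The use of an $\R^{\ast}$-orbit to force unitarity goes back to Arapura \cite{Ar}.
Lemma \ref{witten} is the simplest case of Witten's deformation for closed $1$-forms \cite{W,Pa}; for this deformation on solvmanifolds see \cite{Mi}.
Proposition \ref{formal} adapts Hasegawa's argument \cite{H1}, and the principle that only the top class matters appears in much greater generality in \cite{MSZ}.
Proposition \ref{lef} is modelled on \cite{BG} and on the arguments for circle actions in \cite{Mc,LO}.
In place of a model or a circle action, it uses a twisted version of the classical fact that Killing fields preserve harmonic forms.
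\end{remark}

\section{Consequences of the hyper-strong-Hodge-decomposition}

\begin{proposition}\label{hodge}
If the strong- and the hyper-strong-Hodge-decomposition hold on a compact complex manifold $M$, then $M$ is hyper-formal, has the $\mu_{\R^{\ast}}$-symmetry and has even first Betti number.
\end{proposition}

\begin{proof}
The first Betti number is $2\dim\Omega$.
Multiplying $\Re\phi=\theta+\bar\theta$ by $t\in\R^{\ast}$ replaces $D''$ by $\bar\partial-\bar\vartheta+t\theta=TD''T^{-1}$, where $T$ is multiplication by $t^{p}$ on $(p,q)$-forms.
The cohomologies of $d+\phi$ and $D''$ are isomorphic, so the $\mu_{\R^{\ast}}$-symmetry follows.

Under \eqref{gauge}, $D'$ becomes the operator $\partial-\theta+\bar\theta$ on $A^{\ast}_{\chi}$.
Here $\theta$ is determined by $\int_{\gamma}(\theta+\bar\theta)=\log|\chi(\gamma)|$ and so depends additively on $\chi$.
Hence $D'$ is a derivation of $\Abar(M)$, and its kernel $K$ is a sub-DGA on which $d=D''$.
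We have
\[
\im D'D''\subset D''K\subset\ker D'\cap\ker D''\cap\im D''=\im D'D'',
\]
where the equality expresses that $H_{BC}$ injects into the cohomology of $D''$.
Therefore $H^{\ast}(K,d)$ is the sum of the spaces $H_{BC}$ over all $\chi$, and the inclusion and the projection
\[
(\Abar(M),d)\longleftarrow (K,d)\longrightarrow \bigl(H^{\ast}(\Abar(M),D'),0\bigr)
\]
are morphisms of DGAs.
By hypothesis both are quasi-isomorphisms.
\end{proof}

\section{Twisted invariant frames}\label{frames}

From now on $G$ is a simply connected solvable Lie group of dimension $m$, with Lie algebra $\g$ and a lattice $\Gamma$.
Inversion identifies $G/\Gamma$ with $M=\Gamma\backslash G$, to which left-invariant forms descend.
A linear form $a:\g\to\C$ vanishing on $[\g,\g]$ is a closed left-invariant $1$-form.
We write $e_{a}:G\to\C^{\ast}$ for the character with $de_{a}=e_{a}a$. Its restriction to $\Gamma$ is $\chi_{a}$.

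By Lie's theorem there is a chain of ideals
\[
\g_{\C}=V_{1}\supset V_{2}\supset\dots\supset V_{m+1}=0
\]
with one-dimensional quotients, one of whose terms is $[\g,\g]_{\C}$.
The algebra $\g$ acts on $V_{i}/V_{i+1}$ by a linear form $a_{i}$ vanishing on $[\g,\g]$.
We call $a_{1},\dots,a_{m}$ the \emph{roots}.

Choose a Cartan subalgebra $\fc\subset\g$ and decompose $\g_{\C}$ into the generalized weight spaces of $\fc$ (\cite[Chapter VII, \S\S1--2]{Bo}).
The space of weight zero is $\fc_{\C}$ and the others lie in $[\g,\g]_{\C}$.
In particular $\g=\fc+[\g,\g]$, so each weight is the restriction of exactly one root, and we can index the weight spaces by the distinct roots:
\[
\g_{\C}=\bigoplus_{a}\g_{a},\qquad [\g_{a},\g_{b}]\subset\g_{a+b},\qquad \overline{\g_{a}}=\g_{\bar a}.
\]
Here $\g_{a}=0$ if $a$ is not a root. Consider the space of complex vector fields
\[
\fu=\bigoplus_{a}e_{-a}\,\g_{a}
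\]
on $G$. It is stable under complex conjugation.
For $X\in\g_{a}$ and $Y\in\g_{b}$, the Leibniz rule gives
\begin{equation}\label{bracket}
[e_{-a}X,\,e_{-b}Y]=e_{-a-b}\bigl([X,Y]-b(X)Y+a(Y)X\bigr).
\end{equation}
Since the $V_{i}$ are $\fc$-stable, we can pick $X_{i}\in\g_{a_{i}}$ in $V_{i}\setminus V_{i+1}$.
Let $x_{1},\dots,x_{m}$ be the dual basis. Then
\[
Z_{i}=e_{-a_{i}}X_{i},\qquad z_{i}=e_{a_{i}}x_{i}\in A^{1}_{\chi_{a_{i}}}
\]
are a basis of $\fu$ and its dual coframe on $G$.

\begin{lemma}\label{nil}
The space $\fu$ is a nilpotent Lie algebra. More precisely,
\[
[Z_{i},Z_{j}]=\sum_{r}c^{r}_{ij}Z_{r}\quad (i<j),\qquad dz_{r}=-\sum_{i<j}c^{r}_{ij}\,z_{i}\wedge z_{j},
\]
with constants $c^{r}_{ij}$ which vanish unless $i<j<r$ and $a_{r}=a_{i}+a_{j}$.
\end{lemma}

\begin{proof}
Let $i<j$. If $a_{i}\ne0$, then $X_{i}$ lies in $[\g,\g]_{\C}$, and so does $X_{j}$ by the choice of the chain.
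Thus $a_{i}(X_{j})=0$ in all cases, and \eqref{bracket} gives $[Z_{i},Z_{j}]=e_{-a_{i}-a_{j}}Y$ with
\[
Y=[X_{i},X_{j}]-a_{j}(X_{i})X_{j}\in V_{j+1}.
\]
As $a_{j}(X_{i})=0$ unless $a_{i}=0$, we also have $Y\in\g_{a_{i}+a_{j}}$.
This proves the first formula, and the second is its dual.
\end{proof}

Hence the exterior algebra $B^{\ast}=\bigwedge\langle z_{1},\dots,z_{m}\rangle$ is a sub-DGA of $\Abar(M)$.
A group with a lattice is unimodular, so $\sum a_{i}=\operatorname{tr}\operatorname{ad}=0$ and
\[
\nu=z_{1}\wedge\dots\wedge z_{m}=x_{1}\wedge\dots\wedge x_{m}.
\]
After rescaling $X_{1}$, this is a real volume form on $M$.

\begin{lemma}\label{top}
The form $\nu$ is not exact in $\Abar(M)$, and every element of $B^{m-1}$ is closed.
\end{lemma}

\begin{proof}
The first claim is Stokes' theorem, since $d$ preserves each $A^{\ast}_{\chi}$.
If we replace a factor $z_{r}$ of a monomial of degree $m-1$ by $dz_{r}$, we get an element of $B^{m}$ which does not involve $z_{r}$, and such an element is zero.
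\end{proof}

\section{$\mu_{\R^{\ast}}$-symmetry on solvmanifolds}

Given a volume form and Hermitian metrics on the bundles of $E_{\phi}$-valued forms, call a form \emph{harmonic} if it is closed and $L^{2}$-orthogonal to all exact forms, for the differential $d+\phi$.
By the Hodge theorem, every cohomology class has a harmonic representative.
It follows that a closed form orthogonal to all harmonic forms is exact.

\begin{lemma}\label{witten}
Let $\eta$ and $\xi$ be real closed $1$-forms on $M$, where $\eta$ has no zeros.
Then $H^{\ast}(M,d+t\eta+\sqrt{-1}\xi)=0$ for all sufficiently large $t$.
\end{lemma}

\begin{proof}
Fix a Riemannian metric and a real vector field $V$ with $\eta(V)=1$.
The sum of the Lie derivative $L_{V}$ and its adjoint has order zero, so $|\Re(L_{V}h,h)|\le C\|h\|^{2}$ for a constant $C$ and all forms $h$.
For $\phi=t\eta+\sqrt{-1}\xi$, Cartan's formula gives
\[
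(d+\phi)\iota_{V}+\iota_{V}(d+\phi)=L_{V}+t+\sqrt{-1}\xi(V).
\]
If $h$ is harmonic for $d+\phi$, the left side sends $h$ to an exact form, which is orthogonal to $h$.
Hence $0=\Re(L_{V}h,h)+t\|h\|^{2}$, and $h=0$ when $t>C$.
\end{proof}

\begin{proposition}\label{imag}
If $M$ has the $\mu_{\R^{\ast}}$-symmetry, then all roots are purely imaginary on $\g$.
\end{proposition}

\begin{proof}
Otherwise let $r$ be the least index with $\Re a_{r}\ne0$.
Then $a_{r}$ is not a sum of two earlier roots, so $dz_{r}=0$ by Lemma \ref{nil}.
Since $\nu$ is the product of $z_{r}$ and an element of $B^{m-1}$, Lemma \ref{top} shows that $z_{r}$ is not exact in $\Abar(M)$.
Thus $H^{1}(M,d+a_{r})\neq0$, and by the symmetry
\[
H^{1}(M,d+t\Re a_{r}+\sqrt{-1}\Im a_{r})\ne0\qquad\text{for all }t>0.
\]
But the non-zero invariant form $\Re a_{r}$ has no zeros. This contradicts Lemma \ref{witten}.
\end{proof}

\section{Formality and the hard Lefschetz property on solvmanifolds}

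By Lemma \ref{nil}, each $dz_{r}$ involves only earlier generators, that is, $B^{\ast}$ is a Sullivan algebra.
The lifting lemma (\cite[Propositions 12.8 and 12.9]{FHT}) then says the following.
If $q:A\to A'$ is a quasi-isomorphism of commutative DGAs and $f':B^{\ast}\to A'$ is a morphism, there is a morphism $f:B^{\ast}\to A$ such that $qf$ and $f'$ agree on cohomology.

\begin{proposition}\label{formal}
If $M$ is hyper-formal, then $\fu$ is abelian.
\end{proposition}

\begin{proof}
Carry the inclusion $B^{\ast}\subset\Abar(M)$ along the given chain of quasi-isomorphisms, composing or lifting at each step.
We arrive at a morphism $f$ from $B^{\ast}$ to a DGA with zero differential, and $f(\nu)\ne0$ by Lemma \ref{top}.
Every non-zero ideal of the exterior algebra $B^{\ast}$ contains $\nu$, so $f$ is injective.
Now $f(dz_{r})=df(z_{r})=0$ gives $dz_{r}=0$ for all $r$.
\end{proof}

In the rest of this section we assume that all roots are purely imaginary, so that $|e_{a_{i}}|=1$.
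The pointwise Hermitian product $\langle\ ,\ \rangle$ for which the monomials $z_{I}=z_{i_{1}}\wedge\dots\wedge z_{i_{p}}$ are orthonormal is then left-invariant.
For unitary $\chi$, we use the inner product $(\sigma,\tau)=\int_{M}\langle\sigma,\tau\rangle\nu$ on $A^{\ast}_{\chi}$.
If $Z\in e_{-a}\g_{a}$, then $\iota_{Z}$ and $L_{Z}=d\iota_{Z}+\iota_{Z}d$ map $A^{\ast}_{\chi}$ to $A^{\ast}_{\chi\chi_{-a}}$.

\begin{lemma}\label{killing}
Let $Z\in e_{-a}\g_{a}$ be central in $\fu$.
On the spaces $A^{\ast}_{\chi}$ with $\chi$ unitary, $L_{Z}$ annihilates the harmonic forms, and its image is orthogonal to the harmonic forms.
\end{lemma}

\begin{proof}
Both $Z$ and $\bar Z$ are central in $\fu$, so $L_{Z}z_{i}=L_{\bar Z}z_{i}=0$.
Thus $L_{Z}$ and $L_{\bar Z}$ act on $\sum f_{I}z_{I}$ by differentiating the coefficients.
For $\sigma\in A^{p}_{\chi}$ and $\tau\in A^{p}_{\chi\chi_{-a}}$ we obtain
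\[
\bigl(\langle L_{Z}\sigma,\tau\rangle+\langle\sigma,L_{\bar Z}\tau\rangle\bigr)\nu
=L_{Z}\bigl(\langle\sigma,\tau\rangle\nu\bigr)
=d\bigl(\langle\sigma,\tau\rangle\,\iota_{Z}\nu\bigr).
\]
The form $\langle\sigma,\tau\rangle\,\iota_{Z}\nu$ is $\Gamma$-invariant, so $(L_{Z}\sigma,\tau)=-(\sigma,L_{\bar Z}\tau)$ by Stokes' theorem.
If $h$ is harmonic, then $L_{Z}h$ is closed, and
\[
\|L_{Z}h\|^{2}=-(h,L_{\bar Z}L_{Z}h)=-(h,d\iota_{\bar Z}L_{Z}h)=0 .
\]
In the same way $L_{\bar Z}h=0$, which gives the second claim.
\end{proof}

\begin{proposition}\label{lef}
Suppose that $m=2n$, that all roots are purely imaginary and that $(M,\omega_{0})$ is hyper-hard-Lefschetz. Then $\fu$ is abelian.
\end{proposition}

\begin{proof}
If not, let $Z=[P,Q]$ be a non-zero iterated bracket of the $Z_{i}$ of the greatest possible length.
By Lemma \ref{nil} it exists, is central in $\fu$ and lies in some $e_{-a}\g_{a}$. In particular it has no zeros.
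The forms $\iota_{P}\nu,\iota_{Q}\nu\in B^{m-1}$ are closed, so
\[
\iota_{Z}\nu=L_{P}\iota_{Q}\nu-\iota_{Q}L_{P}\nu=d\iota_{P}\iota_{Q}\nu .
\]
Let $\omega\in A^{2}_{1}$ be the harmonic representative of $[\omega_{0}]$.
By Lemma \ref{killing}, $d\iota_{Z}\omega=L_{Z}\omega=0$.
Write $\omega^{n}=c\nu+d\psi$ with $c\in\C$ and $\psi\in A^{m-1}_{1}$.
Contraction with $Z$ gives
\[
n\,\iota_{Z}\omega\wedge\omega^{n-1}=d\bigl(c\,\iota_{P}\iota_{Q}\nu-\iota_{Z}\psi\bigr)+L_{Z}\psi
\]
in $A^{\ast}_{\chi_{-a}}$.
The left side is closed and, by Lemma \ref{killing}, the right side is orthogonal to the harmonic forms.
So this form is exact, and the Lefschetz property in degree one yields $\iota_{Z}\omega=df$ for some $f\in A^{0}_{\chi_{-a}}$.

Choose $z$ with $z(Z)=1$ among the constant multiples of the $z_{i}$ with $a_{i}=a$.
Then $fz$ is an ordinary $1$-form on $M$.
Since $Zf=\iota_{Z}\iota_{Z}\omega=0$ and $L_{Z}z=0$, the form $\omega'=\omega+d(fz)$ satisfies
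\[
\iota_{Z}\omega'=df+L_{Z}(fz)-df=0 .
\]
As $Z$ has no zeros, the top-degree form $(\omega')^{n}$ vanishes.
This is impossible because $[\omega']^{n}=[\omega_{0}]^{n}\ne0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Proposition \ref{hodge} is the implication (1)$\Rightarrow$(2).

Assume (2) or (3), and write $M=\Gamma\backslash G$.
The roots are purely imaginary by Proposition \ref{imag}, and $\fu$ is abelian by Proposition \ref{formal} or Proposition \ref{lef}.
So \eqref{bracket} becomes
\[
[X,Y]=b(X)Y-a(Y)X\qquad (X\in\g_{a},\ Y\in\g_{b}).
\]
Let $\fw\subset[\g,\g]$ be the real subspace with $\fw_{\C}=\bigoplus_{a\ne0}\g_{a}$.
The roots vanish on $\fw$. Hence $\fc$ and $\fw$ are abelian, and $X\in\fc$ acts on $\g_{b}$ as the imaginary scalar $b(X)$.
Conjugation exchanges $\g_{a}$ and $\g_{-a}$, so $\dim\fw$ is even, and then so is $\dim\fc=2n-\dim\fw$.
Since $G$ is simply connected, $G=\fc\ltimes_{\varphi}\fw$ with $\varphi(X)=\exp(\operatorname{ad}X|_{\fw})$. This is (4).

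Assume (4).
The representation $\varphi$ is a sum of planes on which $\R^{2k}$ acts by rotations and of an even number of lines.
The action on the lines is trivial because $\R^{2k}$ is connected.
So we can identify $\R^{2l}$ with $\C^{l}$ in such a way that $\varphi$ takes values in $U(l)$.
The left translations $(y,w)\mapsto(x+y,v+\varphi(x)w)$ are then holomorphic isometries of $\C^{k}\times\C^{l}$, and the flat K\"ahler structure descends to $M$. This is (5).

Finally, (5) implies both (1) and (3) by Theorem \ref{simpson}.
\end{proof}

\begin{remark}
The argument gives slightly more than the statement.
The group in (4) can be taken to be the group of any given presentation $M=G/\Gamma$, and the parity assumption in (2) can be dropped.
Moreover, the $\mu_{\R^{\ast}}$-symmetry was used only for $H^{1}$, and the Lefschetz property only for $H^{1}$ of unitary flat bundles.
\end{remark}

\section{Examples}

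If $G$ is nilpotent, then all roots vanish and $\fu=\g_{\C}$.
The proofs of Propositions \ref{formal} and \ref{lef} then take place in $A^{\ast}(M)$, and they give the theorems of Hasegawa and Benson--Gordon without Nomizu's theorem.

At the other extreme, take the example of \cite[Section 8]{K1}.
Here $G=\C\ltimes_{\varphi}\C^{2}$ has coordinates $(x+\sqrt{-1}y,w_{1},w_{2})$, and $\varphi=\operatorname{diag}(e^{x},e^{-x})$.
The roots are $0$, $dx$ and $-dx$, each occurring twice.
The forms $z_{i}$ can be taken to be
\[
dx,\quad dy,\quad dw_{1},\quad d\bar w_{1},\quad dw_{2},\quad d\bar w_{2},
\]
so $\fu$ is abelian.
For any lattice $\Gamma$, the form $e^{-x}dw_{1}$ represents a non-zero class in $H^{1}(\Gamma\backslash G,d+dx)$, while $H^{1}(\Gamma\backslash G,d+t\,dx)=0$ for large $t$.
Thus the $\mu_{\R^{\ast}}$-symmetry fails, and $\Gamma\backslash G$ is not K\"ahler.

\begin{thebibliography}{99}

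\bibitem{AK} D. Angella and H. Kasuya, Hodge theory for twisted differentials, Complex Manifolds \textbf{1} (2014), 64--85.

\bibitem{Ar} D. Arapura, Higgs line bundles, Green--Lazarsfeld sets, and maps of K\"ahler manifolds to curves, Bull. Amer. Math. Soc. \textbf{26} (1992), 310--314.

\bibitem{AN} D. Arapura and M. Nori, Solvable fundamental groups of algebraic varieties and K\"ahler manifolds, Compositio Math. \textbf{116} (1999), 173--188.

\bibitem{Au} L. Auslander, An exposition of the structure of solvmanifolds I, Bull. Amer. Math. Soc. \textbf{79} (1973), 227--261.

\bibitem{BC} O. Baues and V. Cort\'es, Aspherical K\"ahler manifolds with solvable fundamental group, Geom. Dedicata \textbf{122} (2006), 215--229.

\bibitem{BG} C. Benson and C. S. Gordon, K\"ahler and symplectic structures on nilmanifolds, Topology \textbf{27} (1988), 513--518.

\bibitem{Bo} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9}, Springer, 2005.

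\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, Real homotopy theory of K\"ahler manifolds, Invent. Math. \textbf{29} (1975), 245--274.

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Math. 205, Springer, 2001.

\bibitem{H1} K. Hasegawa, Minimal models of nilmanifolds, Proc. Amer. Math. Soc. \textbf{106} (1989), 65--71.

\bibitem{H2} K. Hasegawa, A note on compact solvmanifolds with K\"ahler structures, Osaka J. Math. \textbf{43} (2006), 131--135.

\bibitem{K1} H. Kasuya, Flat bundles and Hyper-Hodge decomposition on solvmanifolds, arXiv:1309.4264.

\bibitem{K2} H. Kasuya, Minimal models, formality and hard Lefschetz properties of solvmanifolds with local systems, J. Differential Geom. \textbf{93} (2013), 269--297.

\bibitem{LO} G. Lupton and J. Oprea, Cohomologically symplectic spaces: toral actions and the Gottlieb group, Trans. Amer. Math. Soc. \textbf{347} (1995), 261--288.

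\bibitem{Mc} D. McDuff, The moment map for circle actions on symplectic manifolds, J. Geom. Phys. \textbf{5} (1988), 149--160.

\bibitem{MSZ} A. Milivojevi\'c, J. Stelzig and L. Zoller, Formality is preserved under domination, arXiv:2306.12364.

\bibitem{Mi} D. V. Millionschikov, Cohomology with local coefficients of solvmanifolds and Morse--Novikov theory, arXiv:math/0203067.

\bibitem{Pa} A. V. Pazhitnov, An analytic proof of the real part of Novikov's inequalities, Soviet Math. Dokl. \textbf{35} (1987), 456--457.

\bibitem{Si} C. T. Simpson, Higgs bundles and local systems, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{75} (1992), 5--95.

\bibitem{W} E. Witten, Supersymmetry and Morse theory, J. Differential Geom. \textbf{17} (1982), 661--692.

\end{thebibliography}

\end{document}
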